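\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float,fullpage}

\title[Isotrivial fibrations up to deformation]{Standard isotrivial fibrations with $p_g=q=1$\\ up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Main Theorem}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\galb}{g_{\mathrm{alb}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
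\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\subjclass{14J29 (primary), 14J10, 14H37}
\keywords{Surfaces of general type, isotrivial fibrations, deformation equivalence, fundamental group}

\begin{abstract}
Polizzi classified the standard isotrivial fibrations $S \to T=(C\times F)/G$ of general type with $p_g=q=1$ for which $T$ is singular and has only rational double points. He found $28$ cases, and conjectured that $K_S^2$ and the genus of the Albanese fibre do not determine the deformation type. We prove this conjecture and decide, for every pair of cases, whether they meet the same connected component of the moduli space. For $G\neq \PSL_2(\mF_7)$, the deformation type is determined by $K_S^2$, the Albanese genus and the fundamental group. The group $\PSL_2(\mF_7)$ gives two Galois conjugate families. Up to deformation and Galois conjugation there are exactly $23$ surfaces.
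\end{abstract}

\maketitle

\section{Introduction}

A minimal surface $S$ of general type with $p_g=q=1$ is fibred over an elliptic curve $E$ by its Albanese map. The genus $\galb$ of the general fibre is a deformation invariant (\cite{CaCi91}). Many of the known examples are \emph{standard isotrivial fibrations}, that is, minimal resolutions of quotients $T=(C\times F)/G$, where the finite group $G$ acts faithfully on the curves $C$ and $F$ and diagonally on their product.

The case where $T$ is smooth is treated in \cite{CarPol09}. The main theorem of \cite{Pol09} lists the $28$ possibilities for $(K_S^2,\galb,G)$ when $T$ is singular with only rational double points (RDPs). The list is extended in \cite{MiPol10} to other singularities, for $S$ minimal. Such a list classifies constructions, and does not say how many essentially different surfaces they produce. The introduction of \cite{Pol09} asks whether two of its surfaces with the same $K_S^2$ and $\galb$ are always deformation equivalent, and conjectures that they are not. We prove the conjecture, and we sharpen the list to a classification up to deformation.

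\begin{teo}
Consider the standard isotrivial fibrations $S\to T=(C\times F)/G$ of general type with $p_g=q=1$ such that $T$ is singular and has only \emph{RDPs}. Divide them into the $23$ classes of Table \emph{\ref{tab}}.
\begin{itemize}
\item[$(i)$] Surfaces in different classes are not deformation equivalent. If they have the same $K_S^2$ and $\galb$, their fundamental groups are not isomorphic.
\item[$(ii)$] In each class other than class $5$, all surfaces are deformation equivalent.
\item[$(iii)$] Class $5$ consists of two connected families, which are exchanged by an automorphism of the field $\mC$.
\end{itemize}
Consequently there are exactly $23$ such surfaces up to deformation and conjugation by $\Aut(\mC)$.
\end{teo}

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Class & $K_S^2$ & $\galb$ & $\mathbf n$ & $G$ & $\mathbf m$\\ \hline\hline
1 & 6 & 3 & $(4)$ & $\SL_2(\mF_3)$ & $(3^2,6)$\\
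2 & & & & $G(32,9)$;\quad $G(32,11)$ & $(2,4,8)$\\
3 & & & & $G(48,33)$ & $(2,3,12)$\\
4 & & & & $\mZ_3\ltimes(\mZ_4)^2$ & $(3^2,4)$\\
5 & & & & $\PSL_2(\mF_7)$ & $(2,3,7)$\\ \hline
6 & 6 & 4 & $(2)$ & $D_4$ & $(2^4,4)$\\
7 & & & & $A_4$ & $(2,3^3)$\\
8 & & & & $\mZ_3\times D_4$ & $(2,6,12)$\\
9 & & & & $\mZ_3\times A_4$ & $(3^2,6)$\\
10 & & & & $D_4\ltimes(\mZ_3)^2$ & $(2,4,6)$\\
11 & & & & $S_5$ & $(2,4,5)$\\ \hline
12 & 4 & 2 & $(2^2)$ & $\mZ_2\times\mZ_2$ & $(2^5)$\\
13 & & & & $\mZ_6$ & $(3,6^2)$\\
14 & & & & $S_3$ & $(2^2,3^2)$\\
15 & & & & $D_4$ & $(2^3,4)$\\
16 & & & & $\mZ_2\times\mZ_6$ & $(2,6^2)$\\
17 & & & & $D_6$ & $(2^3,3)$\\
18 & & & & $D_{2,8,3}$ & $(2,4,8)$\\
19 & & & & $G(24,8)$;\quad $\GL_2(\mF_3)$ & $(2,4,6)$;\quad $(2,3,8)$\\ \hline
20 & 4 & 3 & $(2)$ & $D_4$ & $(2^2,4^2)$ or $(2^5)$\\
21 & & & & $D_{2,8,5}$;\quad $D_{4,4,-1}$ & $(2,8^2)$;\quad $(4^3)$\\
22 & & & & $A_4$;\quad $\mZ_2\times A_4$ & $(2^2,3^2)$;\quad $(2,6^2)$\\ \hline
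23 & 2 & 2 & $(2)$ & $Q_8$;\quad $D_4$ & $(4^3)$;\quad $(2^3,4)$\\ \hline
\end{tabular}
\end{center}
\caption{The $23$ classes. The vectors $\mathbf m$ and $\mathbf n$ list the branching orders of $F\to F/G=\mP^1$ and of $C\to C/G=E$.}
\label{tab}
\end{table}

Thus Polizzi's conjecture holds for every pair $(K_S^2,\galb)$ in the table with $K_S^2>2$. The moduli spaces of surfaces with $p_g=q=1$ and $K_S^2=4$ or $6$ have at least $11$ connected components each. Classes $19$ and $22$ show that even the order of $G$ can change in a deformation. One point remains open: we do not know whether the two conjugate families of class $5$ are also deformation equivalent. The number of connected components met by the table is $23$ if they are, and $24$ if they are not.

The closest earlier results are the following. Class $23$ is covered by Catanese's theorem that the moduli space with $p_g=q=1$, $K_S^2=2$ is irreducible (\cite{Ca81}). For $K_S^2=4$, $\galb=2$, Pignatelli constructed eight irreducible components and showed that one of them contains Polizzi's four-dimensional family (\cite{Pi09}). The case $K_S^2=4$, $\galb=3$ is studied in \cite{Li17}. M\"oller observed, for other isotrivial surfaces, that a deformation can replace $G$ by a non-isomorphic group of the same order (\cite{Mo02}).

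The paper is arranged as follows. Section \ref{background} recalls the building data of $S$. In Section \ref{uniqueness} we classify them for most of the groups. In Section \ref{pi1} we separate the classes by a characteristic subgroup of $\pi_1(S)$. Sections \ref{genus3} and \ref{genus2} construct deformations between surfaces with different groups. The hardest case is class $19$. There we let $E$ degenerate to a nodal curve, and we join the two families through an explicit family of Halphen pencils.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mC$ and put $\omega=e^{2\pi i/3}$. Groups are named as in \cite{Pol09}: $D_n$ is dihedral of order $2n$, $D_{p,q,r}=\langle x,y\mid x^p=y^q=1,\ xyx^{-1}=y^r\rangle$, and $G(n,k)$ is the $k$-th group of order $n$ in the small groups library. The group of class $8$ is called $D_{2,12,7}$ there. We write $V_4$ for the Klein four-group. An involution of a curve is \emph{bielliptic} if the quotient has genus $1$.

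\section{Algebraic background}\label{background}

The covers $F\to\mP^1$ and $C\to E$ are described by generating vectors
\[
\cV=(g_1,\dots,g_r),\quad g_1\cdots g_r=1,\qquad
\cW=(\ell_1,\dots,\ell_s;h_1,h_2),\quad \ell_1\cdots\ell_s[h_1,h_2]=1,
\]
where $g_i$ has order $m_i$ and $\ell_j$ has order $n_j$. The triple $(G,\cV,\cW)$ is the \emph{building data} of $S$. Let $\sS$ be the set of nontrivial elements of $G$ with fixed points on both $C$ and $F$.

\begin{theorem}[\cite{Pol09}]\label{polizzi}
Let $S$ be as in the Main Theorem. Then $S$ is minimal, $\galb=g(F)$, the singularities of $T$ are $8-K_S^2$ nodes, and all elements of $\sS$ have order $2$. The values of $K_S^2$, $\galb$, $\mathbf n$, $G$, $\mathbf m$ which occur are those of Table \emph{\ref{tab}}.
\end{theorem}

From now on $K_S^2\geq 4$. Put $\sigma_j=\ell_j^{n_j/2}$. Over the $j$-th branch point in $E$ there are $2|\mathrm{Fix}_F(\sigma_j)|/n_j$ nodes. Counting nodes, we see that $\sS$ consists of the conjugates of the $\sigma_j$, and that for $\sigma\in\sS$
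\begin{equation}\label{fix}
|\mathrm{Fix}_F(\sigma)|=4\ \text{ if } g(F)=3,\qquad |\mathrm{Fix}_F(\sigma)|=2\ \text{ if } g(F)=2 \text{ or } 4.
\end{equation}

Two generating vectors are \emph{equivalent}, written $\sim$, if they differ by a conjugation and an orientation preserving mapping class of the pointed base. Mapping classes act on $\cV$ by braid moves. On $\cW$ they include the \emph{Nielsen moves}, which multiply one of $h_1,h_2$ by a power of the other and induce $\SL_2(\mZ)$ on $H_1(E,\mZ)$. When $s=1$ we write $\ell=\ell_1$ and identify $\cW$ with the generating pair $(h_1,h_2)$. Two building data are equivalent if an isomorphism of groups makes both pairs of vectors equivalent.

We use two standard facts. First, equivalent building data give surfaces in one connected family, because Teichm\"uller spaces are connected. Second, in a flat proper family of surfaces over an irreducible base, the fibres with at most RDPs form a Zariski open set, and by simultaneous resolution their minimal resolutions are deformation equivalent.

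\begin{lemma}\label{pairs}
Let $m\in\{3,4,6\}$, let $\mu$ be a primitive $m$-th root of unity, and let $M$ be a finite quotient ring of $\mZ[\mu]$. Let $x$ have order $m$ and act on $M$ as multiplication by $\mu$. Every generating pair of $\langle x\rangle\ltimes M$ is equivalent to $(n,x)$ with $n$ a unit of $M$. If $M=\mZ[\mu]/(2)$, all generating pairs are equivalent.
\end{lemma}
\begin{proof}
Since $\SL_2(\mZ)$ is transitive on the generating pairs of $\mZ_m$, we may assume that the pair is $(n,n'x)$ with $n,n'\in M$. As $n'x$ has order $m$, the element $n$ generates the module $M$. Hence $M=\mZ n+(1-\mu)M$, and Nielsen moves together with conjugation by $M$ remove $n'$. Finally, every unit of $\mZ[\mu]/(2)$ is a power of $\mu$.
\end{proof}

\section{Some uniqueness results}\label{uniqueness}

\begin{proposition}\label{un2}
For each of the nine groups in classes $12$--$19$, the building data are unique up to equivalence.
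\end{proposition}
\begin{proof}
In genus $2$, the vector $\cV$ is determined by $(G,\mathbf m)$ up to equivalence and $\Aut(G)$, see \cite{Br90}. Fix it, and let $\iota$ be the hyperelliptic involution. By \eqref{fix}, $\ell_1$ and $\ell_2$ are bielliptic, and they have the same image in $G/G'$.

The groups $\mZ_2\times\mZ_2$, $\mZ_2\times\mZ_6$, $D_4$, $D_6$ have two conjugacy classes of bielliptic involutions, which come from two entries of $\cV$. An automorphism of $G$ exchanges these two entries and preserves $\cV$ up to equivalence. So for these groups we may fix the conjugacy class of the $\ell_j$. Let $t$ be an element of that class. We show that $\cW$ is unique.

\smallskip\noindent
$\bullet$ \emph{$G$ abelian.} Here $\ell_1=\ell_2=t$ and $G/\langle t\rangle$ is cyclic. Moving a branch point around a loop of $E$ multiplies $h_1$ or $h_2$ by $t$, and $\SL_2(\mZ)$ is transitive on the generating pairs of $G/\langle t\rangle$.

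\smallskip\noindent
$\bullet$ \emph{$G=S_3$, $D_6$.} For a fixed elliptic curve, the Hurwitz space of simply branched covers of given degree $d$ and genus $\geq2$ with monodromy group $S_d$ is connected (\cite{GK87}; see also \cite{Bu14}). This settles $S_3$. For $D_6=S_3\times\langle\iota\rangle$ with $t\in S_3$, the vector $\cW$ consists of a vector for $S_3$ and a nontrivial character $H_1(E,\mZ)\to\mZ_2$. We normalize the character by $\SL_2(\mZ)$, and then the vector by moving the branch points.

\smallskip\noindent
$\bullet$ \emph{$G=D_4$, $D_{2,8,3}$, $G(24,8)$, $\GL_2(\mF_3)$.} We take these in order. The groups $\bar G=G/\langle\iota\rangle$ are $V_4$, $D_4$, $D_6$, $S_4$. In the last three, the $\bar\ell_j$ are not central, since $\bar G/Z(\bar G)$ is not abelian for $D_6$, and the centre of $D_4$ lifts to elements of order $4$. So they lie in the unique noncentral class with bielliptic lifts. By the preceding cases, and by \cite{GK87} for $S_4$, the image of $\cW$ in $\bar G$ is unique up to equivalence.

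Choose $c\in G$, of order $4,8,4,8$ respectively, with $G=\langle t,c\rangle$. Then $\iota\in\langle c^2\rangle$ and
\[
\cW\sim(\iota^at,\ \iota^at;\ \iota^b,\ \iota^dc).
\]
Nielsen moves in $\langle c\rangle$ remove $b$ and $d$. To remove $a$, we conjugate by an element which normalizes $\langle c\rangle$ and sends $t$ to $\iota t$. Lifts of distinct commuting involutions of $\bar G\subset\PGL(H^0(K_F))$ anticommute. So we can use, respectively: $c$; $c^2$; a lift of the central involution of $D_6$; a lift of $(12)(34)$, where $\bar t=(12)$ and $\bar c=(1234)$.
\end{proof}

\begin{proposition}\label{un4}
In each of the classes $4$ and $6$--$11$, the building data are unique up to equivalence.
\end{proposition}
\begin{proof}
$\bullet$ \emph{Class $4$.} Write $G=\langle x\rangle\ltimes M$ with $M=\mZ[\omega]/(4)$. After a braid move and a conjugation, $g_1=x$ and $g_3$ is a unit of $M$. After an automorphism, $g_3$ is the unit $1$. By Lemma \ref{pairs}, $\cW\sim(n,x)$, and since $1-\omega$ is a unit, $\cW$ is determined by the conjugacy class of the unit $\ell$. The classes of units are represented by $\pm1$ and $\pm\sqrt{-3}$. The first two are excluded, because $\ell\notin\sS$. The other two are exchanged by the automorphism induced by complex conjugation, which fixes $g_3$ and hence the class of $\cV$.

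\smallskip\noindent
$\bullet$ \emph{Classes $6$ and $8$.} The group $\SL_2(\mZ)$ is transitive on the generating pairs of $G/G'=V_4$ or $V_4\times\mZ_3$, and the four lifts of a pair are conjugate. So $\cW$ is unique. In class $8$, the projections of $\cV$ to $D_4$ and $\mZ_3$ have orders $(2,2,4)$ and $(1,3,3)$, and are unique up to automorphisms.

In class $6$, the four involutions in $\cV$ are reflections by \eqref{fix}, and each class of reflections occurs an odd number of times. This determines the image of $\cV$ in $G/G'$ up to braid moves and $\Aut(G)$. The pure braid which winds two noncommuting entries around each other multiplies both by $\ell$ and fixes the others. Hence all lifts are equivalent.

\smallskip\noindent
$\bullet$ \emph{Class $7$.} Lemma \ref{pairs} applies to $\cW$. The three $3$-cycles in $\cV$ are conjugate, and up to $\Aut(G)$ they are rotations of the affine line $\mF_4$ with multiplier $\omega$. Their centres satisfy $c_1+\omega c_2+\omega^2c_3\ne0$. Up to conjugation there are four such triples: those with $c_1=c_2$, with $c_1=c_3$, with $c_2=c_3$, and one with distinct centres. One elementary braid permutes the last three cyclically. The other permutes the first, second and fourth cyclically.

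\smallskip\noindent
$\bullet$ \emph{Class $9$.} Let $\mZ_3=\langle z\rangle$. Up to $\Aut(G)$, all entries of $\cV$ have first component $z$. Such vectors form one equivalence class, since the triples of type $(3,3,2)$ in $A_4$ do. In particular the class of $\cV$ is preserved by an outer automorphism $\theta$ of the factor $A_4$.

By Lemma \ref{pairs} and the move $h_2\mapsto h_2h_1^2$, the pair $\cW$ is equivalent to one of $\cW_\pm=((z^{\pm1},n),(1,x))$. Now $\theta(\cW_+)$ has the form $((z,n'),(1,x^{-1}))$. Inverting both entries, which corresponds to $-1\in\SL_2(\mZ)$, gives $\theta(\cW_+)\sim\cW_-$.

\smallskip\noindent
$\bullet$ \emph{Class $10$.} View $G$ as a group of affine maps of $\mF_3^2$. Then $g_2$ is a rotation and $g_1$ is a reflection whose axis misses the centre of $g_2$. The normalizer of $D_4$ in $\GL_2(\mF_3)$ exchanges the two classes of reflections, so $\cV$ is unique up to $\Aut(G)$.

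By class $6$ we may take the linear parts of $h_1,h_2$ to be two given nonconjugate reflections. Then $h_1,h_2$ are glide reflections. The pair is determined up to conjugation by the two glide vectors, which form a nonzero element of $\mF_3\oplus\mF_3$. The two axes are not orthogonal, so the moves $h_2\mapsto h_2h_1^2$ and $h_1\mapsto h_1h_2^2$ act by nontrivial lower and upper unipotent matrices. These generate $\SL_2(\mF_3)$, which is transitive.

\smallskip\noindent
$\bullet$ \emph{Class $11$.} Here $g_1$ transposes two adjacent symbols of the cycle $g_3$, so $\cV$ is unique. For $\cW$ we use trace coordinates, as in \cite{Ma69} and \cite{MW13}. Write $G=\PGL_2(\mF_5)$ and assume $h_1\in A_5$, $h_2\notin A_5$. Lifts of $h_1,h_2,h_1h_2$ to $\SL_2(\mF_{25})$ have traces $x,\sqrt2y,\sqrt2z$ with $x,y,z\in\mF_5$. These are defined up to changing two signs, and they determine the pair up to conjugation. As $\ell$ has trace $0$, Fricke's identity gives
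\[
x^2+2(y^2+z^2-xyz)=2 .
\]
If $x=0$ then $yz=0$ and the pair generates a dihedral group, which is excluded. For $x=1$ the solutions $\pm(y,z)$ are $(1,2),(2,1),(1,-1)$. For $x=2$ they are the five pairs $(y,y+2)$. The move $h_2\mapsto h_1h_2$ acts by $(y,z)\mapsto(z,xz-y)$ and is transitive on each set. The move $h_1\mapsto h_1h_2^2$ replaces $x$ by $2yz-x$, so it takes $(1,1,2)$ into the second set.
\end{proof}

\begin{proposition}\label{klein}
In class $5$ there are exactly two equivalence classes of building data. The two families are exchanged by an automorphism of $\mC$.
\end{proposition}
\begin{proof}
The curve $F$ is the Klein quartic, and $\cV$ is unique up to $\Aut(G)$. Lift $h_1,h_2$ to $\SL_2(\mF_7)$. Their commutator has order $8$, so its trace $\kappa$ is $\pm3$. This trace is invariant under equivalence and under $\Aut(G)$. The traces of $h_1,h_2,h_1h_2$ satisfy $x^2+y^2+z^2-xyz=2+\kappa$. Up to permutations and changes of two signs, the solutions are
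\begin{align*}
\kappa=3:&\quad (1,2,0),\ (1,2,2),\ (3,2,2),\ (3,2,-3),\ (3,3,-3);\\
\kappa=-3:&\quad (2,3,0),\ (2,3,-1),\ (2,2,-1),\ (2,2,-2).
\end{align*}
Automorphisms of the free group of rank $2$ realize the permutations and the moves of the form $z\mapsto xy-z$, and the latter connect consecutive triples in each list. Each list contains a triple fixed by a transposition, which reverses orientation. Hence Nielsen moves alone act transitively.

A triple determines the pair up to conjugation in $\PGL_2(\mF_7)$. The matrix $h_1h_2-h_2h_1$ conjugates $(h_1,h_2)$ to the equivalent pair $(h_1^{-1},h_2^{-1})$, and its determinant $2-\kappa$ is not a square. So there is one equivalence class for each $\kappa$.

Finally, $C\to E$ lifts to an $\SL_2(\mF_7)$-cover with one branch point, whose local monodromy has trace $\kappa$. Conjugate by an automorphism of $\mC$ which cubes the eighth roots of unity. By the branch cycle argument the local monodromy is replaced by a conjugate of its cube, which has trace $\kappa^3-3\kappa=-\kappa$.
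\end{proof}

\section{The fundamental group}\label{pi1}

Let $\Lambda$ be the quotient of $\pi_1(F)$ by the subgroup $N$ generated by the kernels of the surjections $\pi_1(F)\to\pi_1(F/\sigma)$, $\sigma\in\sS$. Put $\Pi=\langle a,b\mid[a,b]^2\rangle$ if $\mathbf n=(4)$, and $\Pi=\mZ^2$ otherwise.

\begin{proposition}\label{sequence}
There is an exact sequence $1\to\Lambda\to\pi_1(S)\to\Pi\to1$, and the subgroup $\Lambda$ is determined by the abstract group $\pi_1(S)$ and by $\mathbf n$. For every abelian group $A$,
\begin{equation}\label{hom}
\Hom(\Lambda,A)=\bigcap_{\sigma\in\sS}\mathrm{Im}\big(H^1(F/\sigma,A)\to H^1(F,A)\big),
\end{equation}
and $\pi_1(S)$ acts on this group through the natural action of $G$.
\end{proposition}
\begin{proof}
We use Armstrong's theorem \cite{Ar68}, as in \cite{BCGP12}. Let $\Gamma_C$, $\Gamma_F$ be the orbifold groups of $C/G$, $F/G$, and let $\Gamma=\Gamma_C\times_G\Gamma_F$. Then $\pi_1(S)=\pi_1(T)=\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the pairs $(a,b)$ of involutions lying over a common $\sigma\in\sS$. The group $N$ is generated by the products $bb'$ of involutions of $\Gamma_F$ over a common $\sigma \in \sS$. So $N$ is normal in $\Gamma$ and contained in $\Gamma_0$.

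The image $\Gamma_1$ of $\Gamma_0$ in $\Gamma_C$ is generated by all involutions, and $\Gamma_C/\Gamma_1=\Pi$. It is the orbifold group of a plane with a discrete set of points of order $2$, hence a free product of copies of $\mZ_2$. Modulo $N$, a pair $(a,b)$ depends only on $a$. Lifting the free generators gives a section $\Gamma_1\to\Gamma_0/N$. It is onto, because every involution of $\Gamma_1$ is conjugate in $\Gamma_1$ to a free generator. Therefore $\Gamma_0\cap\pi_1(F)=N$, which gives the sequence.

If $\Pi=\mZ^2$, then $\Lambda$ is the kernel of $\pi_1(S)\to H_1(S,\mZ)/\text{torsion}$. If $\mathbf n=(4)$, then $F/\sigma$ is elliptic, so $\Lambda$ is abelian. As $\Pi$ is a cocompact Fuchsian group, $\Lambda$ is then the largest abelian normal subgroup. The last assertions follow from the definition of $\Lambda$.
\end{proof}

\begin{proposition}\label{separate}
Surfaces in different classes with the same $K_S^2$ and $\galb$ have non-isomorphic fundamental groups.
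\end{proposition}
\begin{proof}
Let $M=\langle\sS\rangle$. By \eqref{hom}, $\Hom(\Lambda,\mQ)=H^1(F/M,\mQ)$. Hence the genus $g'$ of $F/M$ and the order $d$ of the image of $G$ in $\GL(H^1(F/M,\mQ))$ are invariants of $\pi_1(S)$. The Riemann--Hurwitz formula and \eqref{fix} give
\[
\begin{array}{c|ccc|cccc|ccc|cc}
\text{class}&1&2&3&6&7&8&9&12&13&16&20&21\\ \hline
|M|&2&2&2&2&4&2&4&2&2&2&2&2\\
g'&1&1&1&2&1&2&1&1&1&1&1&1\\
d&3&4&6&4&3&12&3&2&3&6&2&4
\end{array}
\]
and $g'=0$ in the other classes. Four comparisons remain.

\smallskip\noindent
$\bullet$ \emph{Classes $4$ and $5$.} In class $4$, $M=V_4$ and $F\to F/M=\mP^1$ has two branch points for each involution. Map its orbifold group onto $(\mZ_2)^3$, sending the generators over the $i$-th involution to the $i$-th basis vector. This is nontrivial on $\pi_1(F)$ and trivial on $N$, so $\Lambda\ne1$.

In class $5$, $M=G$ and $\Hom(\Lambda,\mZ_p)\subset H^1(F,\mZ_p)^G$. This group vanishes for $p\ne7$, since an element of order $7$ has characteristic polynomial $1+X+\dots+X^6$. It vanishes for $p=7$, since $F/V_4=\mP^1$. As $\Lambda$ is abelian and finitely generated, $\Lambda=1$.

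\smallskip\noindent
$\bullet$ \emph{Classes $7$ and $9$.} The map $(C\times F)/M\to C/M\times F/M$ is an isomorphism on $H^1(-,\mZ_3)$, and $G/M$ acts freely on both sides. By the five-term exact sequence, $H^1(S,\mZ_3)=H^1(Y,\mZ_3)$, where $Y$ is a bielliptic surface with group $G/M=\mZ_3$ or $(\mZ_3)^2$. The group $H_1(Y,\mZ)$ is $\mZ^2\oplus\mZ_3$ in the first case and $\mZ^2$ in the second (\cite{Se90}).

\smallskip\noindent
$\bullet$ \emph{Classes $10$ and $11$.} In class $10$, $\Hom(\Lambda,\mZ_5)=0$, since $5\nmid|M|$ and $g'=0$. In class $11$, $M=A_5$ acts with branching $(2,5,5)$. This triangle group maps onto $\mZ_5$. The map kills $N$, and it is nontrivial on $\pi_1(F)$ because $A_5$ is perfect.

\smallskip\noindent
$\bullet$ \emph{Classes $14$, $15$, $17$, $18$, $19$.} In classes $14$ and $17$ we have $M=S_3$. Let $M^-$ be the other copy of $S_3$ in $M\times\langle\iota\rangle$. It acts with branching $(2^2,3^2)$, and its generating vector lifts to one of $\mZ_2\ltimes(\mZ_3)^2$, with $\mZ_2$ acting by $-1$. This gives a nonzero class in $H^1(F,\mZ_3)$ on which the involutions of $M^-$ act by $-1$, so that those of $M$ act by $+1$. Thus $\Hom(\Lambda,\mZ_3)\neq0$. The action of $G$ on it is trivial in class $14$, and nontrivial in class $17$, where $\iota\in G$.

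In classes $15$, $18$, $19$ we have $\iota\in M$, so $\Hom(\Lambda,\mZ_3)=0$. A bielliptic $\sigma$ divides the Weierstrass points into three pairs, and these represent the nonzero elements in the image of $H^1(F/\sigma,\mZ_2)$. We count the pairs common to all $\sigma\in\sS$. In class $15$, $\sS=\{t,\iota t\}$ and there are three. In class $18$, $F$ is $y^2=x(x^4-1)$ and $\sS$ acts by $x\mapsto\pm i/x$, so there is one. In class $19$, $F$ is $y^2=x^6+cx^3+1$ and $\sS$ contains lifts of $x\mapsto1/x$ and $x\mapsto\omega/x$, so there is none. Hence $\Hom(\Lambda,\mZ_2)$ has dimension $2$, $1$, $0$ respectively.
\end{proof}

\section{Deformations. The case $\galb=3$}\label{genus3}

\subsection{Classes $1$, $2$, $3$, $20$, $21$}
Here $G'$ is $Q_8,\mZ_4,Q_8,\mZ_2,\mZ_2$ respectively, so $\sS$ consists of one central involution $\zeta$. A bar will denote the quotient by $\zeta$. The curve $\bar F$ is elliptic, and $F\to\bar F$ is defined by a line bundle $L$ of degree $2$ and a section of $L^2$. The group $G$ lies in the group $\Theta$ of automorphisms of $L$ covering elements of $\bar G$, which is a central extension of $\bar G$ by $\mC^*$.

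\begin{lemma}\label{bar}
In each of these classes, the triple $(\bar F,\bar G,L)$ is unique up to isomorphism, except that in class $20$ it moves in a connected one-parameter family. The generating pairs of $\bar G$ are all equivalent.
\end{lemma}
\begin{proof}
The branching orders of $\bar F\to\mP^1$ arise from $\mathbf m$ by halving some entries. Hence $\bar G=\langle x\rangle\ltimes\Omega$, where $x$ is a rotation about the origin of order $m=3,4,6,2,4$, and $\Omega$ is a group of translations of order $4,4,4,2,2$. As $L$ is invariant, $L=\mO([0]+[\xi])$ with $x\xi=\xi$. For $m=4$ write $\bar F=\mC/\mZ[i]$; then $\xi=0$ or $\xi=\eta:=(1+i)/2$.

In classes $1$, $2$, $3$, invariance under $x$ forces $\Omega=\bar F[2]$. The four branch points of $F\to\bar F$ form one orbit, which we may take to be $\bar F[2]$. So $2\xi=0$, and $\xi=0$ if $m=3$ or $6$. If $m=4$, the translation by $(1+i)/4$ normalizes $\bar G$ and exchanges the two values of $\xi$. Lemma \ref{pairs} applies to $\bar G$.

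In classes $20$ and $21$, write $\Omega=\{0,\eta\}$. The group $\bar G=\mZ_m\times\mZ_2$ is abelian, and $\SL_2(\mZ)$ is transitive on its generating pairs. Since $G$ is not abelian, $|L|$ contains no $\bar G$-invariant divisor. This excludes $\xi=\eta$ and settles class $21$. In class $20$, choose $p$ with $2p=\eta$. The invariant divisor $[p]+[-p]$ excludes $\xi=0$. The translation by $p$ normalizes $\bar G$ and exchanges the two remaining values of $\xi$.
\end{proof}

\begin{proposition}\label{central}
In each of the classes $1$, $2$, $3$, $20$, $21$, all surfaces are deformation equivalent.
\end{proposition}
\begin{proof}
$\bullet$ \emph{Classes $1$ and $3$.} The proof of Lemma \ref{bar} determines both $L$ and the branch points, hence $(F,G)$. It remains to compare the four lifts to $G$ of the pair $(n,x)$. The lifts of $n$ lie in $G'=Q_8$ and have square $\zeta$. Some lift of $x$ generates the stabilizer of a ramification point, and its $m$-th power is $\zeta$. So the moves $h_2\mapsto h_2h_1^2$ and $h_1\mapsto h_1h_2^m$ connect the four lifts.

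\smallskip
In the other classes we view $T$ as a double cover of $Y=(\bar C\times\bar F)/\bar G$. The surface $Y$ is smooth, because $\bar\ell$ is a translation, possibly trivial. Let $\rho\colon\Gamma_C\to G\subset\Theta$ be the monodromy. The cover is defined by a line bundle $\cL$ and a curve in $|\cL^2|$, where $\cL^{-1}$ is the sheaf of $\rho$-invariant sections of $\mO\boxtimes L^{-1}$. The pull-back of $\cL^2$ to $\bar C\times\bar F$ is $\mO(R)\boxtimes L^2$, where $R$ is the reduced preimage of the branch point $o\in E$.

By Lemma \ref{bar}, two surfaces of the same class can be deformed so that they have the same $\bar C$, $\bar F$, $\bar G$ and $L$. Their monodromies $\rho,\rho'\colon\Gamma_C\to\Theta$ then differ by a character, which factors through $H_1(E,\mZ)$. So $\cL'=\cL\otimes\lambda$ with $\lambda\in\Pic^0(E)$. In a linear system, the reduced curves with simple singularities form a connected set. It is therefore enough to find such curves in $|\cL^2\otimes\lambda^2|$ along a path from $\mO_E$ to $\lambda$.

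\smallskip\noindent
$\bullet$ \emph{Classes $20$ and $21$.} The direct image of $\cL^2$ on $E$ is $\mO(o)$ tensored with the flat bundle given by the representation $H^0(L^2)$ of the abelian group $\bar G$. It is a sum of four line bundles of degree $1$. Hence the systems $|\cL^2\otimes\lambda^2|$ form a $\mP^3$-bundle over $\Pic^0(E)$, which is irreducible.

\smallskip\noindent
$\bullet$ \emph{Class $2$.} Now $\bar\ell$ is the translation by $\eta$, and it is central in $\bar G$. Let $U\subset H^0(L^2)$ be its $(-1)$-eigenspace. This is a base point free pencil. The map $\varphi\colon\bar F\to\mP^1$ which it defines is the \'etale map $\bar F\to\bar F/\bar\ell$ followed by a double cover, so $\varphi$ has only simple ramification.

The bundle $\mO(R)\otimes U$ descends to a direct summand $\mathcal U$ of the direct image of $\cL^2$. It has rank $2$ and degree $1$, and it is stable because its pull-back is semistable. Thus every $\mathcal U\otimes\lambda^2$ has exactly one section up to scalars, and this section vanishes nowhere. It defines a nonconstant map $f_\lambda\colon\bar C\to\mP^1$ and a curve $B_\lambda\in|\cL^2\otimes\lambda^2|$, whose \'etale preimage in $\bar C\times\bar F$ is $\{f_\lambda=\varphi\}$. Since $\varphi$ is simply ramified, $B_\lambda$ has only singularities of type $A_n$, for every $\lambda$.
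\end{proof}

\subsection{Class $22$}
\begin{proposition}\label{a4}
All surfaces in class $22$ are deformation equivalent.
\end{proposition}
\begin{proof}
We have $G'=V_4$ and $F/V_4=\mP^1$, and $G/V_4$ is cyclic. Hence $Y=(C/V_4\times F/V_4)/(G/V_4)$ is $\mP(\mO_E\oplus\lambda)$ for some $\lambda\in\Pic^0(E)$. Let $G_0$ be the abelian normal subgroup of index $3$. Then $E'=C/G_0$ is an \'etale triple cover of $E$, with deck transformation $\tau$. Put $Y'=Y\times_EE'$.

The surface $T'=(C\times F)/G_0$ is a $V_4$-cover of $Y'$, the automorphism $\tau$ permutes its three nontrivial eigensheaves, and $T=T'/\tau$. Each of the three branch divisors is a fibre plus a flat bisection. Its numerical class is $2H+f$, where $H$ is the tautological class and $f$ is a fibre. So $T'$ is given in $L_0\oplus L_1\oplus L_2$ by
\[
y_iy_j=\delta_ky_k,\qquad y_i^2=\delta_j\delta_k\qquad(\{i,j,k\}=\{0,1,2\}),
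\]
where $L_0$ has class $2H+f$, $\delta_0\in H^0(L_1\otimes L_2\otimes L_0^{-1})$, and $L_i,\delta_i$ are the transforms of $L_0,\delta_0$ under $\tau^i$.

Conversely, every choice of $(E',\tau,\lambda,L_0,\delta_0)$ defines a flat cover of degree $4$ with a free action of $\tau$. The space of sections $\delta_0$ always has dimension $3$. So these choices form an irreducible family, which contains all of class $22$.
\end{proof}

\section{Deformations. The case $\galb=2$}\label{genus2}

This section is devoted to the following result.

\begin{proposition}\label{link}
In class $19$, some surface with group $G(24,8)$ is deformation equivalent to some surface with group $\GL_2(\mF_3)$.
\end{proposition}

\subsection{Branch data}
We use Horikawa's description of genus $2$ fibrations by their branch curves (\cite{Ho77}), and we let the base degenerate. Let $R^\flat$ be the orbifold $\mP^1$ with two points of order $2$. Let $R_0$ be the twisted nodal curve, in the sense of \cite{AV02}, obtained by gluing these two points.

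\begin{definition}
Let $R$ be a smooth curve of genus $1$, or $R_0$, or $R^\flat$. A \emph{branch datum} over $R$ consists of a $\mP^1$-bundle $P\to R$, a divisor $\tau$ made of two distinct ordinary points of $R$, a subscheme $Z$ which is a divisor of degree $2$ on each of the fibres $f_1,f_2$ over $\tau$, and a divisor $B\subset P$ of relative degree $6$, with $B^2=36$ and with local equations in $I_Z^3$.

Let $\mathcal E$ be the exceptional divisor of the blow-up $\tilde P$ of $Z$, and put $\tilde B=B-3\mathcal E$, $\tilde f_1+\tilde f_2=f_1+f_2-\mathcal E$. The datum is \emph{good} if $\tilde B$ is reduced with simple singularities, misses $\tilde f_1$, $\tilde f_2$ and $\mathrm{Sing}\,\tilde P$, and meets the fibre over each orbifold point in six distinct points.
\end{definition}

Goodness is a Zariski open condition. Suppose that $R$ is elliptic and the datum is good. A square root of $\mO(B+f_1+f_2)$ defines a double cover of $\tilde P$, branched on $\tilde B+\tilde f_1+\tilde f_2$, with only RDPs. Along a path of good data over elliptic curves the square root can be continued. If one of the resulting surfaces is of general type, all their minimal models are deformation equivalent.

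The surfaces of class $19$ arise in this way. Indeed, near a singular fibre, $T$ is the quotient of $\{|y|<1\}\times\{Y^2=\phi(x^2)\}$ by $(y,x,Y)\mapsto(-y,-x,Y)$, where $\phi$ is a cubic. With $t=y^2$ and $X=yx$ we get $(t^2Y)^2=t\cdot t^3\phi(X^2/t)$. This gives the good datum
\begin{equation}\label{local}
I_Z=(t,X^2),\qquad B=\{t^3\phi(X^2/t)=0\}.
\end{equation}
Here $P$ comes from an elementary transformation at $x=\infty$. This is the fixed point whose two preimages in $F$ are \emph{exchanged} by the local monodromy.

Let $\fM$ be the stack of good data over smooth curves of genus $1$ and over $R_0$, and let $\fM_0$ be the closed substack of data over $R_0$.

\begin{lemma}\label{smoothing}
Suppose that at a point $\mathfrak p$ the Kuranishi space of $\fM_0$ is either a smooth surface, or two smooth surfaces crossing normally in $\mC^3$. Then $\mathfrak p$ lies in the closure of exactly one connected component of $\fM\setminus\fM_0$, and this component is the same for all nearby points of $\fM_0$.
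\end{lemma}
\begin{proof}
Put $\mathcal B=\mO(B)$, taken up to scalars. The deformations of $(R,P,\tau,Z,\mathcal B)$ are unobstructed (see \cite{Ol07} for $R$). They form a smooth stack of dimension $0+0+2+4+1=7$, in which $R=R_0$ is a smooth divisor $\{s=0\}$. Riemann--Roch on a nearby smooth surface gives $\chi(\mathcal B\otimes I_Z^3)=21-24=-3$, and $H^2$ vanishes. Representing the cohomology of this sheaf by a two-term complex, we present $\fM$ locally by $N$ equations in a smooth space of dimension $N+7-4$.

Since $\fM_0$ has dimension $2$, it follows that $\fM$ is a local complete intersection of dimension $3$, flat over the $s$-disc. In the first case $\fM$ is therefore smooth. In the second it has a local equation $ab=s\,h(s,c)$ in coordinates $(a,b,c,s)$, and all the curves $ab=\text{const}$ are connected. In both cases $\{s\ne0\}$ is dense and connected in a small neighbourhood of $\mathfrak p$.
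\end{proof}

\subsection{A family of Halphen pencils}
Let $u\ne0$ be small and $A=\mC^*/u^{2\mZ}$. Let $S_3$ act on $A\times\mP^1$ by
\[
(z,x)\mapsto(\omega z,\omega^{-1}x),\qquad (z,x)\mapsto(1/z,1/x).
\]
The four branch points of $A\to A/S_3=\mP^1$ are the images of $z=\pm1,\pm u$. Perform elementary transformations at the orbits of $(1,1)$ and $(u,-1)$. Local coordinates $(y,\theta)$ on the new bundle are given by $(z,x)=(e^y,e^{y\theta})$ and by $(z,x)=(ue^y,-e^{y\theta})$. The stabilizers act trivially on the new fibres. So the bundle descends to a $\mP^1$-bundle $P$ over $R^\flat$, whose orbifold points are $z=-1$ and $z=-u$. The curves $x=0,\infty$ descend to a smooth bisection $D\cong A/\langle\omega\rangle$.

For a function $h$ of $z$ write $h^*(z)=h(1/z)$, and say that $h$ has weight $j$ if $h(\omega z)=\omega^jh(z)$. Put
\[
a_0=\frac{z^3}{(z^3-1)^2},\quad b_0=\frac{z^2(z^3+2)}{(z^3-1)^2},\qquad
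a(z)=\sum_{n\in\mZ}a_0(u^{2n}z),\quad b(z)=\sum_{n\in\mZ}b_0(u^{2n}z).
\]
For parameters $\alpha,\beta\in\mC$ define
\begin{gather*}
Q=1+\alpha\,a(z)+\beta\,a(uz),\qquad \psi=\alpha\,b(z)-\beta\,b(uz),\\
\Phi^\pm=Q\,\big(Qx^{3/2}-\psi x^{1/2}\pm\psi^*x^{-1/2}\mp Qx^{-3/2}\big)^2 .
\end{gather*}
Then $Q=Q^*$ has weight $0$, $\psi$ has weight $2$, and $\Phi^\pm$ are $S_3$-invariant. Since $b_0-3a_0$ is regular at $z=1$, the bracket in $\Phi^+$ is $O(y)$ in the first chart $(y,\theta)$. So $\Phi^+$ is regular there. In the same way $\Phi^-$ is regular in the second chart.

Write $Q\psi^*=\chi_++\chi_-$, where $\chi_+$ and $\chi_-$ have weight $1$ and have poles only on the orbits of $1$ and of $u$ respectively. Like $b$, they are sums of translates of rational functions vanishing at $0$ and $\infty$. Let $\kappa$ be an $S_3$-invariant function on $A$, with poles only on these two orbits, such that
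\[
\kappa-8\chi_-(1)Q\ \text{ is regular at }1,\qquad
\kappa-4Q(Q^2+\psi\psi^*)-8\chi_+(u)Q\ \text{ is regular at }u .
\]
It exists because $A/S_3=\mP^1$, and it is unique up to a constant. Set
\begin{align*}
\Phi&=\Phi^+-4Q(\chi_-x+\chi_-^*x^{-1})+\kappa\\
&=\Phi^-+4Q(\chi_+x+\chi_+^*x^{-1})+\kappa-4Q(Q^2+\psi\psi^*).
\end{align*}
The expressions $\chi_\mp x+\chi_\mp^*x^{-1}$ are even in $y$. Hence the first line shows that $\Phi$ is regular in the first chart, and the second line that it is regular in the second. So $\Phi$ is a rational function on $P$ with polar divisor $3D$.

We fix the constant in $\kappa$ by prescribing the coefficient $c$ of $z^0x^0$ in the Laurent expansion of $\Phi$ on $|u|<|z|<1$. The construction is symmetric:
\begin{equation}\label{sym}
\Phi(uz,-x;\alpha,\beta,c)=-\Phi(z,x;\beta,\alpha,-c).
\end{equation}
Let $\tau=\mathrm{div}(Q)+[1]+[u]$ on $R^\flat$, let $Z$ be its pull-back to $D$, and let $B=\{\Phi=0\}\sim3D$. The coefficient of $x^j$ in $\Phi$ is divisible by $Q^{|j|}$. So $B$ has equations in $I_Z^3$ if $\alpha\beta\ne0$, and by continuity for all $\alpha,\beta$.

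The leading term of $Qx$ along $x=\infty$ trivializes the pull-back of $\mathcal N:=\mO_D(D-Z)$ to $A$, and $\langle\omega\rangle$ acts nontrivially on it. Thus $\mathcal N$ has order exactly $3$. In particular $D^2=4$ and $B^2=36$. Whenever $\tau$ consists of two ordinary points, we have a branch datum over $R^\flat$.

\begin{lemma}\label{versal}
At each such datum, the Kuranishi space is smooth, with coordinates $(u,\alpha,\beta,c)$.
\end{lemma}
\begin{proof}
For $j\geq1$ there are exact sequences
\[
0\to I_Z^{j-1}((j-1)D)\to I_Z^j(jD)\to\mathcal N^j\to0 .
\]
We have $H^1(\mO_P)=0$, and $\mathcal N$ and $\mathcal N^2$ have no cohomology. So in any deformation, $D$ extends uniquely to a curve through $Z$, the divisor $B$ stays in $|3D|$, and its equation trivializes $\mathcal N^3$. Conversely, if $\mathcal N^3$ stays trivial, the possible $B$ form a pencil.

The bundle $P$ is the projectivized direct image of $\mO_P(1)|_D$. The square of this line bundle differs from $\mathcal N$ by a pull-back from $R^\flat$. Therefore, given a deformation of $D\to R^\flat$ and of $\tau$, exactly one deformation of $P\supset D$ keeps $\mathcal N^3$ trivial.

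So the Kuranishi space is smooth of dimension $4$: one parameter for the double cover $D\to R^\flat$, two for $\tau$, and one for the pencil. These locally determine $u$, $(\alpha,\beta)$ and $c$ in turn. An injective holomorphic map between manifolds of the same dimension is a local isomorphism.
\end{proof}

The fibre of $B$ over $z=-1$ is described by the cubic
\[
f(\xi)=\sum_{j=0}^3\phi_j\xi^j:=(1+\xi)^3\,\Phi(-1,x),\qquad \xi=-\Big(\frac{x-1}{x+1}\Big)^2 .
\]
By construction, each $\phi_j$ is a constant multiple of $c$ plus a polynomial of degree at most $3$ in $\alpha,\beta$, whose coefficients are holomorphic at $u=0$.

\begin{lemma}\label{expansion}
Put $k=4-\alpha$, $v=1+\beta u$ and $e=2+c+2\beta uk$. Modulo $u^2$,
\[
f(\xi)\equiv e(1+\xi)^3-4\beta uk(1+\xi)^2-k\,\xi\,(v\xi+v-k)^2 .
\]
\end{lemma}
\begin{proof}
For fixed $z$ we have $Q\equiv1+\alpha a_0$ and $\psi\equiv\alpha b_0-\beta u/z$. Modulo $u^2$, the function $\chi_-$ is a multiple of $uz$, and $\chi_+$ is a rational function vanishing at $\infty$. Comparing with $Q\psi^*$ at $z=\infty$ gives $\chi_-\equiv-\beta uz$. Hence $\kappa\equiv e-8\beta uQ$ for some constant $e$.

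The coefficient of $x^0$ in $\Phi$ is $\kappa-2Q(Q^2+\psi\psi^*)$. Its constant term at $z=0$ is $e-8\beta u-2+2\alpha\beta u$. This equals $c$, so $e$ has the stated value.

At $z=-1$ we have $Q\equiv k/4$ and $\psi\equiv\psi^*\equiv\alpha/4+\beta u$. With $w=k(x+1)^2/4x=k/(1+\xi)$ we obtain $\Phi\equiv(w-k)(w-v)^2-4\beta uw+e$.
\end{proof}

\subsection{Gluing the two orbifold fibres}
Where $\phi_2\phi_3\ne0$, the cubic $f$ is determined, up to rescaling $f$ and $\xi$, by
\[
J_1=\phi_1\phi_3/\phi_2^2,\qquad J_2=\phi_0\phi_3^2/\phi_2^3 .
\]
A prime will denote the substitution $(\alpha,\beta,c)\mapsto(\beta,\alpha,-c)$. Define
\[
\Sigma=\{(u,\alpha,\beta,c)\ :\ \phi_2\phi_3\phi_2'\phi_3'\ne0,\ J_1=J_1',\ J_2=J_2'\},
\]
where $u=0$ is allowed. Let $\Sigma^\circ$ be the open subset where the two equations have independent differentials.

Consider a point of $\Sigma$ with $u\ne0$ whose datum is good. By \eqref{sym}, the fibres of $(P,B)$ over $z=-1$ and $z=-u$ are identified by a map which commutes with $x\mapsto1/x$ and exchanges $x=1$ with $x=-1$. Gluing them gives a point of $\fM_0$. By Lemma \ref{versal}, the germ of $\Sigma$ is the Kuranishi space of $\fM_0$ at this point.

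The space $\Sigma$ contains the smooth connected surface $\Sigma_{\rm sym}=\{\alpha=\beta,\ c=0\}$. We shall join the two points
\[
\mathfrak p_1(u)=(u,0,0,0)\in\Sigma_{\rm sym},\qquad \mathfrak p_2(u)=(u,0,0,5\sqrt{-2}).
\]
At both of them $\Phi=x^3+c+x^{-3}$ for all $u$, and for $u \neq 0$ the data are good by \eqref{local}.

\begin{lemma}\label{gamma}
There is an irreducible curve $\Gamma\subset\Sigma\cap\{u=0\}$ which contains $\mathfrak p_2(0)$ and has a branch along which $\alpha\to\infty$, $\beta/\alpha\to\omega$, and $c$ stays bounded. Moreover $\mathfrak p_1(u),\mathfrak p_2(u)\in\Sigma^\circ$ for all small $u$.
\end{lemma}
\begin{proof}
For $u=0$, the pair $(J_1,J_2)$ is the projective invariant of the cubic $(w-k)(w-1)^2+e$ with the marked points $w=0$ and $w=k$. Also $e+e'=4$. Put
\[
k=\frac{t+\mu}{t-2\mu},\qquad e=\frac{4(\mu^3-1)}{(t-2\mu)^3}.
\]
The substitution $w=(t-X)/(t-2\mu)$ turns this marked cubic into $X^3-3\mu X^2+4$, marked at $t$ and $-\mu$. The map $X\mapsto(2-X)/(1+X)$ carries it to the marked cubic with parameters $\mu'=(\mu+2)/(\mu-1)$ and $t'=(2-t)/(1+t)$. For these,
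\[
k'=-\frac{t+\mu}{\mu t+t+2},\qquad e'=-\frac{4(\mu^2+\mu+1)(1+t)^3}{3(\mu t+t+2)^3}.
\]
The condition $e+e'=4$ becomes $\Xi(\mu,t)=0$, where
\[
\Xi=3(t-2\mu)^3(\mu t+t+2)^3-(\mu^2+\mu+1)\big[3(\mu-1)(\mu t+t+2)^3-(1+t)^3(t-2\mu)^3\big].
\]
Let $\Gamma$ be the image of this curve in $\Sigma$. For $\mu=(-2+\sqrt{-2})/3$ and $t=3\mu$ we get $k=k'=4$, $e=2+5\sqrt{-2}$ and $e'=2-5\sqrt{-2}$. This is $\mathfrak p_2(0)$.

The polynomial $\Xi$ has degree $6$ in $t$, and it vanishes identically for no value of $\mu$. We have
\[
\Xi(-1,t)=(t+2)^3\big((t+1)^3+24\big)+48 .
\]
Its $3$-adic Newton polygons in $t+2$ and in $t+1$ have segments of length $3$ and slopes $-1/3$ and $-2/3$. So over $\mQ_3$ it is a product of two irreducible cubics. It has no real root: it is clearly positive outside $[-4,-2]$, and for $t=-2-d$ with $0\le d\le2$ we have
\[
d^3\big(24-(1+d)^3\big)\le d^3\big(24-\tfrac{27}{8}d^3\big)\le\tfrac{128}{3}<48 .
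\]
Thus it has no rational cubic factor, and $\Xi$ is irreducible over $\mQ$. The curve $\Xi=0$ has the smooth rational point $(\mu,t)=(0,-1)$, so it is irreducible over $\mC$.

The Newton polygon of $\Xi$ at $(\omega,2\omega)$ gives a branch with $\mu-\omega\sim\text{const}\cdot(t-2\omega)^3$. Along it $k\to\infty$, $e$ is bounded, and $k'/k\to-1/(1+\omega)=\omega$.

Since $f$ does not depend on $u$ when $\alpha=\beta=0$, the points $\mathfrak p_i(u)$ lie in $\Sigma$. It suffices to check the rank at $u=0$. There the equations read $\Psi(k,e)=\Psi(k',4-e)$ with $\Psi=(\log J_1,\ \log(J_2/J_1^2))$. At $k=4$,
\[
(\phi_j)=(e,\ 3e-36,\ 3e+24,\ e-4),\qquad(\partial_k\phi_j)=(0,-33,14,-1).
\]
So the ratio of the two components of $\partial_k\Psi$ is $-e(8e-41)/\big(5(2e+9)(e-4)\big)$. For $e=2$ this is $-5/13$, while the corresponding ratio for $\partial_e\Psi$ is $-1$. For $e=2\pm5\sqrt{-2}$ it equals $(e+48)/(5(e-16))$, which takes different values for the two signs. In both cases the rank is $2$.
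\end{proof}

\begin{lemma}\label{crossing}
Let $\Sigma_1$ be the connected component of $\Sigma^\circ$ containing $\mathfrak p_2(0)$. There is a point of $\Sigma$, with $u\neq0$ and with good datum, near which $\Sigma$ is the normal crossing of $\Sigma_{\rm sym}$ and the closure of $\Sigma_1$.
\end{lemma}
\begin{proof}
We use the coordinates
\[
\varepsilon=1/\alpha,\qquad r=\beta/\alpha,\qquad p=-4\alpha\beta u,\qquad c,
\]
with $\varepsilon$ small, $r,p,c$ bounded, and $r$ away from $0$ and $-1$. Then $u=O(\varepsilon^2)$, so the terms neglected in Lemma \ref{expansion} are $O(u^2\alpha^3)=O(\varepsilon)$. Up to $O(\varepsilon)$ we have $4\beta uk=p$, $e=2+c+p/2$ and $e'=2-c+p/2$. The lemma gives
\begin{equation}\label{J}
4J_1=1+\varepsilon e+O(\varepsilon^2),\qquad 8J_2=\varepsilon^4\big(e-p+O(\varepsilon)\big),
\end{equation}
with error terms holomorphic at $\varepsilon=0$. Hence the equations of $\Sigma$ become
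\[
re-e'+O(\varepsilon)=0,\qquad r^4(e-p)-(e'-p)+O(\varepsilon)=0 .
\]
The first determines $c$ as a function of $(\varepsilon,r,p)$; at $\varepsilon=0$ it says $e=(4+p)/(1+r)$. For $r=1$ its solution is $c=0$, and then the second equation holds identically. So the second takes the form $(r-1)H(\varepsilon,r,p)=0$, and
\[
(1+r)\,H(0,r,p)=4r(r^2+r+1)-p\,(r^4+r^3+r^2+r+1).
\]
Choose an arc from $r=\omega$ to $r=1$ which avoids $0$, $-1$ and the primitive fifth roots of unity. Near this arc, $\{H=0\}$ is a smooth graph $p=p(\varepsilon,r)$. Its part with $\varepsilon\ne0$ and $r\ne1$ is connected and lies in $\Sigma^\circ$. It contains the branch of $\Gamma$ found in Lemma \ref{gamma}. Since $\Gamma$ is irreducible and $\mathfrak p_2(0)\in\Sigma^\circ$, this part lies in $\Sigma_1$.

The graph crosses $\Sigma_{\rm sym}=\{r=1\}$ normally. At the crossing, up to $O(\varepsilon)$,
\[
p=12/5,\qquad e=e'=16/5 .
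\]
Take a crossing point with small $\varepsilon\ne0$. Then $u\neq0$, and it remains to prove that the datum is good.

By \eqref{J} we have $J_2\ne0$, and the discriminant of $\xi^3+\xi^2+J_1\xi+J_2$ is $-\varepsilon e/16+O(\varepsilon^2)\neq0$. So $B$ meets each orbifold fibre in six distinct points.

One point of $\tau$ is a zero $z_0$ of $Q$ with $z_0^3\sim-\varepsilon$, and the other is $u/z_0$. These are distinct ordinary points. The function $\kappa-8\chi_-(1)Q$ is a constant plus a combination of derivatives $(z\,d/dz)^ja(uz)$ with coefficients $O(\varepsilon^{-3})$. These derivatives are $O(\varepsilon^5)$ at $z_0$ and at $-1$. Hence $\Phi(z_0,x)=\kappa(z_0)=e+O(\varepsilon)\ne0$. By \eqref{sym}, $B$ contains neither $f_1$ nor $f_2$. As $\tilde B\tilde f_i=0$, the curve $\tilde B$ misses both $\tilde f_i$.

Finally, $Z$ is reduced, so $\tilde P$ is smooth. Pull back to the double cover $\mP^1\to R^\flat$. There the strict transform $\tilde D$ is a smooth anticanonical curve, and $\Phi$ is a morphism with $\Phi^{-1}(\infty)=3\tilde D$. So $\Phi$ is a relatively minimal elliptic fibration, a Halphen pencil of index $3$, and $\tilde B$ is one of its fibres. Every curve contained in a fibre of the ruling meets $\tilde D$ or lies over some $\tilde f_i$. Hence all components of $\tilde B$ dominate the base. Since $\tilde B$ is transverse to an orbifold fibre, it is reduced. Reduced Kodaira fibres have only simple singularities.
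\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{link}}]
Fix a small $u\ne0$. In the connected surfaces $\Sigma_{\rm sym}$ and $\Sigma_1$, the points where $u=0$, or the datum is not good, or the rank drops, form proper analytic subsets. By Lemmas \ref{gamma} and \ref{crossing} there is thus a path in $\fM_0$ from $\mathfrak p_1(u)$ to $\mathfrak p_2(u)$, at every point of which Lemma \ref{smoothing} applies. So all smoothings of these two data lie in one connected component of $\fM\setminus\fM_0$.

It remains to find isotrivial smoothings. Let $F$ be the curve $Y^2=x^6+cx^3+1$. The gluing is an automorphism $\gamma$ of the sextic which commutes with $x\mapsto1/x$ and exchanges $\pm1$. For $c=0$, it generates with $S_3$ the reduced automorphism group $D_6$, and $\Aut(F)=G(24,8)$. For $c=5\sqrt{-2}$ it does not preserve $\{0,\infty\}$, since $c\neq0$. By the classification of automorphism groups in genus $2$, it then generates $S_4$ with $S_3$, and $\Aut(F)=\GL_2(\mF_3)$. In both cases no proper subgroup of $\Aut(F)$ maps onto $\Aut(F)/\langle\iota\rangle$.

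Lift $S_3$ to $\Aut(F)$ so that the lift of $x\mapsto1/x$ exchanges the two points over $x=1$. Twist the resulting monodromy of $A\to A/S_3$ by $\iota$, using the double cover branched at the images of $z=\pm u$. The local monodromies at $z=\pm1$ then exchange the points over $x=1$, and those at $z=\pm u$ exchange the points over $x=-1$. By \eqref{local}, the associated branch datum is the given one.

A lift of $\gamma$ conjugates the monodromy at $z=-1$ into that at $z=-u$. We obtain a connected $\Aut(F)$-cover of $R_0$, branched only at $\tau$. It extends over a smoothing of $(R_0,\tau)$. On the smooth fibres it gives standard isotrivial fibrations with group $\Aut(F)$ and two bielliptic local monodromies. These are surfaces of class $19$, and their branch data converge to $\mathfrak p_i(u)$.

So the branch data of a surface with group $G(24,8)$ and of one with group $\GL_2(\mF_3)$ are joined by a path of good data over elliptic curves. Continue the square root of $\mO(B+f_1+f_2)$ along this path. At the end it may differ from the given one by a $2$-torsion line bundle on $E$. This only multiplies $h_1,h_2$ by powers of $\iota$, so the surface we reach is still in class $19$, with group $\GL_2(\mF_3)$.
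\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{polizzi}, the $23$ classes are nonempty and contain all the surfaces in question. Since $K_S^2$, $\galb$ and $\pi_1(S)$ are deformation invariants, $(i)$ follows from Proposition \ref{separate}.

Part $(ii)$ follows from Proposition \ref{central} for classes $1$--$3$, $20$ and $21$; from Proposition \ref{un4} for classes $4$ and $6$--$11$; from Proposition \ref{un2} for classes $12$--$18$; from Propositions \ref{un2} and \ref{link} for class $19$; from Proposition \ref{a4} for class $22$; and from \cite{Ca81} for class $23$.

Part $(iii)$ is Proposition \ref{klein}. Finally, $\Aut(\mC)$ permutes the connected components of the moduli space and preserves $K_S^2$, $\galb$ and $G$. So it preserves each class, and the last assertion follows.
\end{proof}

\end{document}
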